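\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Bem}[Theorem]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\title[Unique continuation and its failure]{Unique continuation for higher order harmonic maps and its failure for weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20; 31B30; 35B60}
\keywords{biharmonic maps; Eells--Sampson energies; weakly harmonic maps; unique continuation}

\begin{document}

\begin{abstract}
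We prove strong unique continuation for smooth solutions of every natural elliptic equation for maps between Riemannian manifolds. This covers the Eells--Sampson energies of all orders. We then show that smoothness cannot be dropped: there are a nonconstant weakly biharmonic map on $\R^5$ and a nonconstant weakly harmonic map on $\R^3$, with smooth closed targets, which are constant outside a ball. The dimensions and the Sobolev exponents of these examples are optimal.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $(M^m,g)$ and $(N,h)$ be connected Riemannian manifolds. A smooth map $\phi\colon M\to N$ is \emph{harmonic}, respectively \emph{biharmonic}, if it is critical for
\[
E_1(\phi)=\frac12\int_M|d\phi|^2,\qquad\text{respectively}\qquad E_2(\phi)=\frac12\int_M|\tau(\phi)|^2,
\]
where $\tau(\phi)=\tr_g\nabla d\phi$. The gradients of these functionals are $-\tau(\phi)$ and
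\[
\tau_2(\phi)=\Delta\tau(\phi)-\tr_gR^N(d\phi,\tau(\phi))d\phi .
\]
There are two standard energies of order $k$, both of the form $\frac12\int_M|\sigma_k|^2$ with $\sigma_1=d\phi$. If the $\phi^*TN$-valued forms $\sigma_2,\sigma_3,\ldots$ are produced by applying $d^*$ and $d$ alternately, the critical points are called \emph{$k$-harmonic}. If $\sigma_{j+1}=(d+d^*)\sigma_j$, as proposed by Eells and Sampson (see \cite[Problem (8.7)]{EL}), they are called \emph{ES-$k$-harmonic}. Since $d^2\neq0$ on $\phi^*TN$, the two notions differ in general for $k\geq4$.

The following theorem is due to Sampson \cite{Sa} for $k=1$, to Branding and Oniciuc \cite{BO} for $k=2$, and to Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} in the other cases.

\begin{Theorem}[\cite{Sa,BO,BMOR}]\label{known}
Two smooth $k$-harmonic maps, or two smooth ES-$4$-harmonic maps, which coincide on a nonempty open set are equal.
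\end{Theorem}

As noted in \cite{Sa,BMOR}, agreement to infinite order at one point is enough. The proofs use the explicit Euler--Lagrange equations, and ES-$k$-harmonic maps with $k\geq5$ were left untreated in \cite{BMOR}. We ask how much of the hypothesis of Theorem \ref{known} is needed. It turns out that the particular equation does not matter, while the smoothness of the maps does.

Let $T$ assign a section of $\phi^*TN$ to each smooth map $\phi$. We call $T$ \emph{natural of weight $2k$} if, in every chart of $N$, its components are finite sums of complete $g$-contractions of tensors
\begin{equation}\label{monomial}
c(\phi)\,\nabla^{a_1}\phi^{\alpha_1}\otimes\cdots\otimes\nabla^{a_r}\phi^{\alpha_r}\otimes\nabla^{b_1}R^M\otimes\cdots\otimes\nabla^{b_s}R^M,
\qquad \sum a_i+\sum(b_j+2)\leq2k,
\end{equation}
where $c$ is smooth and $a_i\geq1$. The part of order $2k$ of such an operator is $A(\phi)\Delta^k\phi$ for a matrix function $A$. We call $T$ \emph{elliptic} if $A$ is everywhere invertible.

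A subset of $M$ is \emph{thin} if it is contained in a countable union of smooth hypersurfaces. A set of Hausdorff dimension greater than $m-1$ is never thin.

\begin{Theorem}\label{natural}
Let $T$ be natural of weight $2k$ and elliptic, and let $\phi_1,\phi_2\colon M\to N$ be smooth solutions of $T(\phi)=0$. If they agree to infinite order at a point, or agree on a set which is not thin, then $\phi_1=\phi_2$.
\end{Theorem}

\begin{Theorem}\label{ES}
Theorem \ref{natural} applies to $k$-harmonic and to ES-$k$-harmonic maps for every $k$. Moreover, let $\phi$ be such a map and let $S\subset M$ be a set which is not thin.
\begin{enumerate}
\item If $\tau(\phi)=0$ on $S$, then $\phi$ is harmonic.
\item If $\phi(S)$ lies in a closed, embedded, totally geodesic submanifold $P$ of $N$, then so does $\phi(M)$.
\end{enumerate}
\end{Theorem}

We now turn to weak solutions. Let $N\subset\R^q$ be a closed, isometrically embedded manifold with nearest point projection $\Pi$, let $\Omega\subset\R^m$ be open and connected, and let $k\in\{1,2\}$. A map $u\in W^{k,2}_{\rm loc}(\Omega,N)$ is \emph{weakly harmonic} ($k=1$) or \emph{weakly biharmonic} ($k=2$) if
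\[
\frac{d}{ds}\Big|_{s=0}E_k\big(\Pi(u+s\xi)\big)=0\qquad\text{for all }\xi\in C_c^\infty(\Omega,\R^q),
\]
the energy being taken over the support of $\xi$. Our main result is that Theorem \ref{known} is false for these maps.

\begin{Theorem}\label{counter}
Let $(k,m)=(2,5)$ or $(k,m)=(1,3)$. There are a smooth Riemannian metric on $N=\mathbb{T}^{6m+4}\times\s^m$ and a nonconstant map $u\colon\R^m\to N$, weakly biharmonic if $k=2$ and weakly harmonic if $k=1$, such that
\begin{enumerate}
\item $u$ is constant outside the unit ball;
\item $u\in W^{k,p}_{\rm loc}(\R^m,N)$ for every $p<m/k$;
\item in the open unit ball, $u$ is smooth away from a discrete set.
\end{enumerate}
If $k=2$, then $\tau(u)\neq0$ on a nonempty open set.
\end{Theorem}

Thus all three theorems of \cite{BO} on general targets fail for weak solutions: a weakly biharmonic map is not determined by its restriction to an open set, harmonicity does not propagate, and neither does the property of lying in a totally geodesic submanifold.

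The examples are optimal in the following sense. For $p\geq2$, say that \emph{unique continuation holds in $W^{k,p}$} in dimension $m$ if, for all $\Omega\subset\R^m$ and $N$ as above, two weak solutions in $W^{k,p}_{\rm loc}(\Omega,N)$ which agree on a nonempty open set agree almost everywhere.

\begin{Theorem}\label{sharp}
\begin{enumerate}
\item For weakly biharmonic maps, unique continuation holds in $W^{2,2}$ if and only if $m\leq4$. For $m=5$ it holds in $W^{2,p}$ if and only if $p\geq5/2$.
\item For weakly harmonic maps, unique continuation holds in $W^{1,p}$ if and only if $m\leq2$ or $p\geq3$.
\end{enumerate}
\end{Theorem}

\begin{Bem}
\begin{enumerate}
\item Theorem \ref{natural} confirms, for a large class of higher order equations, Kazdan's expectation \cite{Ka} that geometric elliptic equations have unique continuation. It also covers the GJMS operators of an arbitrary smooth metric; compare \cite{HPP}. For general results on powers of elliptic operators see \cite{Pr,CK}. Thin sets have to be excluded: if $\gamma$ is a nonconstant geodesic, then $x\mapsto\gamma(x^1)$ agrees with a constant map on a hyperplane.
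\item Rivi\`ere \cite{Ri} constructed everywhere discontinuous weakly harmonic maps from the $3$-ball to $\s^2$. Answering a question from that paper, Ziener \cite{Zi} recently found a nonconstant weakly harmonic map from the $3$-ball to $\s^2$ with constant trace. This is the closest result to Theorem \ref{counter} that we know. There the target is round and the equation holds inside the ball. Here the target metric is constructed, and the equation also holds across the boundary.
\item Singular harmonic maps have been obtained by designing the target metric in \cite{Wh}, and by correcting the metric along a prescribed graph in \cite{JLY}. We use this principle too. The failure of stationarity of the three-dimensional cones in Lemma \ref{cone} goes back to \cite{BCL}. Lemma \ref{series} is modelled on Wolff's series of simple fractions which vanish outside a disc \cite{Wo}.
\end{enumerate}
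\end{Bem}

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Delta=\tr_g\nabla^2$. We write $\B_r(x)$ for open Euclidean balls, $\B_r=\B_r(0)$, and $O(\rho^\infty)$ for a quantity which is $O(\rho^a)$ for every $a$ as $\rho\to0$.

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{natural}}

Following \cite{BO,BMOR}, we reduce to a second order system and use the following result \cite[p.~248]{Ar}. The new point is an index count which replaces the explicit form of the equation.

\begin{Theorem}[Aronszajn]\label{aro}
Let $\mathcal L$ be a scalar second order elliptic operator with smooth real coefficients on a connected open subset of $\R^m$. Let $u$ be a smooth vector-valued function with $|\mathcal Lu|\leq C(|u|+|\partial u|)$. If $u$ vanishes to infinite order at a point, then $u=0$.
\end{Theorem}

For a vector-valued function $f$ on an open subset of $M$ put
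\[
J_kf=\big(\nabla^j\Delta^bf\big)_{j+b\leq k,\ b<k}.
\]

\begin{Lem}\label{reduction}
Let $f$ be smooth with $|\Delta^kf|\leq C|J_kf|$ near $x_0$. If $f$ vanishes to infinite order at $x_0$, then $f=0$ near $x_0$.
\end{Lem}

\begin{proof}
Let $u$ consist of the coordinate components of the tensors $\nabla^j\Delta^bf$ with $j+b\leq k-1$. Each entry of $J_kf$ is one of these tensors or the covariant derivative of one, so $|J_kf|\leq C(|u|+|\partial u|)$. By the Ricci identity,
\[
\big|\Delta\nabla^j\Delta^bf-\nabla^j\Delta^{b+1}f\big|\leq C\sum_{i\leq j}|\nabla^i\Delta^bf|\leq C|u|.
\]
Here $\nabla^j\Delta^{b+1}f$ is either an entry of $J_kf$ or equal to $\Delta^kf$. The rough Laplacian differs from the componentwise one by terms of order at most one. Hence Theorem \ref{aro} applies to $u$.
\end{proof}

By a \emph{monomial} we mean a complete contraction as in \eqref{monomial}, where we now also allow factors $\nabla^a\tau^\alpha$, $a\geq0$, built from the components of $\tau(\phi)$. The factors $\nabla^a\phi^\alpha$, $\nabla^a\tau^\alpha$, $\nabla^aR^M$ have weights $a$, $a+2$, $a+2$. The weight of a monomial is the sum of the weights of its factors. The coefficient $c(\phi)$ is not counted as a factor.

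\begin{Lem}\label{count}
A monomial of weight at most $2k$ is a sum of monomials with the same weight and the same numbers of $\phi$-factors and $\tau$-factors, in which these factors occur only as $\nabla^j\Delta^b\phi^\alpha$ with $j+b\leq k$ and as $\nabla^j\Delta^b\tau^\alpha$ with $j+b\leq k-1$.
\end{Lem}

\begin{proof}
We use induction on the total number of derivatives falling on $\phi$ and $\tau$. Commuting two derivatives in one factor produces monomials of the same weight, with one more curvature factor, for which this number is smaller. We may therefore reorder derivatives freely.

Bring each $\phi$-factor and $\tau$-factor into the form $\nabla^j\Delta^b(\cdot)$, where the $j$ outer indices are contracted with other factors. If two of the outer indices of one factor are contracted with a skew-symmetric pair of indices of a curvature tensor, then the monomial is half of a commutator, and the induction hypothesis applies.

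Otherwise a factor $\nabla^aR^M$ receives at most $a+2$ of these $j$ indices. So every other factor receives at most as many of them as its weight. This gives $j\leq2k-(j+2b)$ for a $\phi$-factor and $j\leq2k-(j+2b+2)$ for a $\tau$-factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{natural}]
A monomial of weight at most $2k$ which contains $\Delta^k\phi^\alpha$ has no other factor. By Lemma \ref{count} and ellipticity, the equation therefore reads
\begin{equation}\label{normalform}
\Delta^k\phi=F(x,J_k\phi)
\end{equation}
in a chart, with $F$ smooth. Let $M_0$ be the closed set of points at which $\phi_1$ and $\phi_2$ agree to infinite order. Near a point of $M_0$ both maps take values in one convex chart, and the mean value inequality gives $|\Delta^kf|\leq C|J_kf|$ for $f=\phi_1-\phi_2$. By Lemma \ref{reduction}, $M_0$ is open. Hence $M_0=M$ or $M_0=\emptyset$.

In the second case we use a standard argument (compare \cite{Ba}). Each zero of $f$ has finite order, so it lies on one of the hypersurfaces $\{\partial^If^\alpha=0,\ d\partial^If^\alpha\neq0\}$, where $I$ is a multi-index. Countably many charts cover the coincidence set, which is therefore thin.
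\end{proof}

\subsection{Proof of Theorem \ref{ES}}

\begin{proof}
Let $D$ be the operator $d+d^*$ on real-valued forms. For either energy, induction on $k$ gives in a chart
\begin{align}
\sigma_k^\alpha&=D^k\phi^\alpha+\text{terms of weight $k$ with at least two $\phi$-factors},\label{exp1}\\
\sigma_k^\alpha&=-D^{k-2}\tau^\alpha+\text{terms of weight $k$ with a $\tau$-factor and a $\phi$-factor}.\label{exp2}
\end{align}
The second formula is for $k\geq2$ and starts from $\sigma_2=-\tau(\phi)$. The first variation is
\[
\int_M\Big(h_{\alpha\beta}\langle\sigma_k^\alpha,\dot\sigma_k^\beta\rangle+\tfrac12\partial_\gamma h_{\alpha\beta}\,\dot\phi^\gamma\langle\sigma_k^\alpha,\sigma_k^\beta\rangle\Big).
\]
Compute $\dot\sigma_k$ from \eqref{exp1} and integrate by parts. If we also express $\sigma_k$ by \eqref{exp1}, we find that the gradient $T(\phi)$ equals $(-\Delta)^k\phi$ plus monomials of weight $2k$ with at least two $\phi$-factors. So $T$ is natural and elliptic, and $(-1)^kT(\phi)=\Delta^k\phi-F(x,J_k\phi)$ for every smooth map $\phi$.

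(1) We may assume $k\geq2$. If we express $\sigma_k$ by \eqref{exp2} instead, then $T(\phi)$ equals $(-1)^k\Delta^{k-1}\tau$ plus monomials of weight $2k$ with a $\tau$-factor and at least one further factor. After applying Lemma \ref{count}, none of these contains $\Delta^{k-1}\tau$, which already has weight $2k$. Hence the components of $\tau(\phi)$ satisfy $|\Delta^{k-1}\tau|\leq C|J_{k-1}\tau|$ locally. We conclude as in the proof of Theorem \ref{natural}.

(2) We first show that $T(\psi)$ is tangent to $P$ for every smooth map $\psi$ into $P$. Consider a variation of $\psi$ with parameter $s$, whose variation field $W$ is compactly supported and normal to $P$. The splitting $TP\oplus TP^\perp$ is parallel along $P$. For $X,Y,Z\in TP$ we have $R^N(X,Y)Z\in TP$, and hence $R^N(W,X)Y\perp TP$. At $s=0$ all $\sigma_j$ are tangent to $P$, and $\nabla_s\sigma_1=\nabla W$ is normal. The commutators of $\nabla_s$ with $d$ and $d^*$ act on the values of a form through $R^N(W,d\psi(\cdot))$. By induction all $\nabla_s\sigma_j$ are normal. Thus $\langle\nabla_s\sigma_k,\sigma_k\rangle=0$, as claimed.

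Now take a convex product chart in which $P=\{y''=0\}$, write $\phi=(\phi',f)$, and put $\psi=(\phi',0)$. The $y''$-components of $T(\phi)$ and $T(\psi)$ vanish, so
\[
|\Delta^kf|=|F''(x,J_k\phi)-F''(x,J_k\psi)|\leq C|J_kf|.
\]
The set of $x$ such that $\phi(x)\in P$ and $f$ vanishes to infinite order at $x$ is closed, because $P$ is closed. It is open by Lemma \ref{reduction}. If it were empty, $\phi^{-1}(P)$ would be thin.
\end{proof}

\subsection{Conical singularities}

From here until the end of the proof of Theorem \ref{counter}, we fix $k\in\{1,2\}$ and $m=2k+1$. We write $\cE(u)$ for the gradient of $E_k$, and call a vector-valued function \emph{polyharmonic} if it is annihilated by $\Delta^k$.

The counterexample will have the form $u=(w,v)$. The component $w$ is vector-valued, vanishes outside $\B_1$, and is polyharmonic except on a sequence of very small balls. On these balls we restore the equation by changing the target metric. This requires the tangential part of the error to be the divergence of a trace-free tensor. The sphere-valued component $v$ arranges this, because its point singularities can absorb prescribed forces. We construct these singularities first.

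For $b\in\R^m$ let $\omega_b$ be the time-one map of the conformal vector field $b^\top(\theta)=b-\langle b,\theta\rangle\theta$ on $\s^{m-1}$. Fix a smooth function $\vartheta$ which equals $0$ on $[0,\frac12]$ and $\frac\pi2$ on $[1,\infty)$, and set
\[
U_b(y)=\big(\cos\vartheta(|y|)\,\omega_b(y/|y|),\ \sin\vartheta(|y|)\big)\in\s^m,\qquad
\gamma_b=\langle\cE(U_b),dU_b\rangle .
\]
Outside $\B_1$ the map $U_b$ equals the north pole $o$.

\begin{Lem}\label{cone}
We have $\cE(U_b)=0$ for $0<|y|<\frac12$, so $\gamma_b$ extends to a smooth one-form supported in $\overline\B_1$. The map $b\mapsto\int_{\R^m}\gamma_b\,dy\in(\R^m)^*$ vanishes at $b=0$ and has invertible differential there.
\end{Lem}

\begin{proof}
Write $y=\rho\theta$ with $|\theta|=1$, and let $e^{2\varphi}$ be the conformal factor of $\omega_b$. Then
\[
\varphi=-\langle b,\theta\rangle+O(|b|^2),\qquad\tau(\omega_b)=(3-m)\,d\omega_b(\nabla\varphi).
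\]
For $\rho<\frac12$ we have $\tau(U_b)=\rho^{-2}\tau(\omega_b)$, which vanishes if $m=3$. If $m=5$, then $\tau_2(U_b)=\rho^{-4}\big(\tau_2(\omega_b)-2\tau(\omega_b)\big)$. The bracket is the gradient at $\omega_b$ of
\[
\frac12\int_{\s^4}\big(|\tau(\omega)|^2+2|d\omega|^2\big)=\frac12\int_{\s^4}\big(\langle(\Delta^2-2\Delta)\omega,\omega\rangle-|d\omega|^4\big),\qquad\omega\colon\s^4\to\s^4\subset\R^5.
\]
Since $\Delta^2-2\Delta$ is the Paneitz operator of $\s^4$, this functional is invariant under conformal diffeomorphisms of the domain \cite{Pa}. The identity is a critical point, and hence so is $\omega_b$. This proves the first claim.

Write $U=U_b$, and let $X$ be a vector field vanishing near $0$. Differentiating $E_k(U\circ(\mathrm{id}+sX))$ gives $\int\gamma_b(X)=I(X)$, where
\[
I(X)=\begin{cases}
\int\big(-\frac12|dU|^2\dive X+\partial_iX^j\langle\partial_iU,\partial_jU\rangle\big),&k=1,\\[3pt]
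\int\big(-\frac12|\tau(U)|^2\dive X+\langle\tau(U),2\partial_iX^j\partial_i\partial_jU+dU(\Delta X)\rangle\big),&k=2.
\end{cases}
\]
Let $\xi\in\R^m$, and let $\eta(\rho)$ equal $1$ near $0$ and vanish for $\rho\geq\frac12$. Since $I$ involves only derivatives of $X$,
\[
\int\gamma_b(\xi)=I((1-\eta)\xi)=-I(\eta\xi).
\]
For $\rho<\frac12$ we have $\partial_\rho U=0$ and $\partial_\xi U=\rho^{-1}d\omega_b(\xi^\top)$. Also $\int_0^\infty\eta'=\int_0^\infty(\rho\eta''+2\eta')=-1$. For $k=1$ we obtain
\[
I(\eta\xi)=\frac12\int_{\s^2}|d\omega_b|^2\langle\xi,\theta\rangle=-2\int_{\s^2}\langle b,\theta\rangle\langle\xi,\theta\rangle+O(|b|^2).
\]
For $k=2$ we have $\tau(\omega_b)=2b^\top+O(|b|^2)$, and so
\begin{align*}
I(\eta\xi)&=\int_0^\infty\!\!\int_{\s^4}\Big(-\tfrac12\eta'|\tau(\omega_b)|^2\langle\xi,\theta\rangle+(\rho\eta''+2\eta')\langle\tau(\omega_b),d\omega_b(\xi^\top)\rangle\Big)\,d\theta\,d\rho\\
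&=-2\int_{\s^4}\langle b^\top,\xi^\top\rangle+O(|b|^2).
\end{align*}
In both cases the leading term is a definite bilinear form in $(b,\xi)$.
\end{proof}

Let $Q=[-1,1]^m$, and let $\mathcal P$ be the space of polynomial vector fields of degree at most two. A compactly supported one-form $f$ defines an element $[f]\in\mathcal P^*$ by $[f](X)=\int f(X)$. The next lemma is of a known type (see \cite{De}); we include a proof.

\begin{Lem}\label{div}
If $f$ is a smooth one-form supported in $Q$ with $[f]=0$, then $f=\dive B$ for a smooth trace-free symmetric $2$-tensor $B$ supported in $Q$. The map $f\mapsto B$ can be chosen linear and continuous in the $C^\infty$ topology.
\end{Lem}

\begin{proof}
Choose $\psi_0,\psi_1,\psi_2\in C_c^\infty(-1,1)$ with $\int s^a\psi_b(s)\,ds=\delta_{ab}$ for $a,b\leq2$. Then $\psi_a$ is the $a$-th derivative of a function supported in $[-1,1]$. For any $\varphi$ supported in $[-1,1]$, the difference $\varphi-\sum_a(\int s^a\varphi)\psi_a$ is the third derivative of such a function. Apply this to $f$ in each variable in turn. What remains is a combination of products $\psi_{a_1}(y^1)\cdots\psi_{a_m}(y^m)$, and only products with $\sum a_j\geq3$ occur, because $[f]=0$. Thus $f=\sum_{|I|=3}\partial^If_I$, where the $f_I$ are supported in $Q$ and depend linearly and continuously on $f$.

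For a vector field $X$ write $S_{ij}=\frac12(\partial_iX_j+\partial_jX_i)=S^\circ_{ij}+\varphi\delta_{ij}$ with $S^\circ$ trace-free. Then
\[
\Delta S_{ij}+\partial_i\partial_jS_{ll}-\partial_i\partial_lS_{jl}-\partial_j\partial_lS_{il}=0,\qquad
\partial_i\partial_jX_l=\partial_iS_{jl}+\partial_jS_{il}-\partial_lS_{ij}.
\]
The first identity expresses $(m-2)\partial_i\partial_j\varphi+\delta_{ij}\Delta\varphi$, and hence $\partial_i\partial_j\varphi$, through second derivatives of $S^\circ$. By the second identity, every third derivative of $X$ is then a constant coefficient combination of second derivatives of $S^\circ$. Integrating by parts, we get
\[
\int f(X)=-\sum_I\int f_I(\partial^IX)=-\int\langle B,S^\circ\rangle=-\int\langle B,\nabla X\rangle,
\]
where $B$ is trace-free, symmetric, and a fixed linear combination of second derivatives of the $f_I$.
\end{proof}

\begin{Lem}\label{balance}
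Let $f_t$, $|t|\leq1$, be a smooth family of one-forms supported in $\overline\B_1$ which is independent of $t$ for $t\leq0$. Let $\epsilon>0$. There are $\lambda>0$, a finite set $\mathcal A\subset\B_2$, a smooth family of maps $V_t\colon\R^m\setminus\mathcal A\to\s^m$ and a smooth family of trace-free symmetric $2$-tensors $B_t$ on $\R^m$ with the following properties, where $\beta_t=\lambda^2\cE(V_t)$.
\begin{enumerate}
\item Outside $\B_2$ we have $V_t=o$ and $B_t=0$. The map $V_t$ is independent of $t$ for $t\leq0$, and $|\nabla^jV_t|\leq C\operatorname{dist}(\cdot,\mathcal A)^{-j}$ for $j=1,2$.
\item $\beta_t$ vanishes on a fixed neighbourhood of $\mathcal A$, and $|\beta_t|+|B_t|\leq\epsilon$.
\item $f_t+\langle\beta_t,dV_t\rangle=\dive B_t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $a$ range over $\{-\frac14,0,\frac14\}^m$. No nonzero element of $\mathcal P$ vanishes at all these points. For $0<s<\frac18$ and a collection $\mathbf b=(b_a)$ of vectors, let $U_{\mathbf b}$ equal $U_{b_a}((y-a)/s)$ on $\B_s(a)$ and $o$ elsewhere. Put $\gamma_{\mathbf b}=\langle\cE(U_{\mathbf b}),dU_{\mathbf b}\rangle$. Since $m=2k+1$, scaling gives
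\[
[\gamma_{\mathbf b}](X)=\sum_a\int\gamma_{b_a}(y)\big(X(a+sy)\big)\,dy .
\]
The right-hand side is smooth in $(s,\mathbf b)$, including at $s=0$. By Lemma \ref{cone}, it vanishes at $(0,0)$, and its differential in $\mathbf b$ there maps onto $\mathcal P^*$. By the implicit function theorem we can fix $s>0$ so that $\mathbf b\mapsto[\gamma_{\mathbf b}]$ has a smooth right inverse on a closed ball $\mathcal O$ about $0\in\mathcal P^*$.

Choose a smooth $\chi$ supported in $Q$ with $\sum_{\iota\in\mathbb Z^m}\chi(y-\iota)=1$. For $0<\ell<1$ define, componentwise, $f_{t,\iota}(y)=\chi(y)f_t(\ell(\iota+y))$. These forms are bounded in every $C^j$, uniformly in $t$, $\iota$ and $\ell$. Fix $\Lambda>0$, independent of $\ell$, such that all $-\Lambda^{-1}[f_{t,\iota}]$ lie in $\mathcal O$. Let $\mathbf b(t,\iota)$ be their images under the right inverse. Lemma \ref{div} gives uniformly bounded tensors $B_{t,\iota}$, smooth in $t$ and supported in $Q$, with
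\[
f_{t,\iota}+\Lambda\gamma_{\mathbf b(t,\iota)}=\dive B_{t,\iota}.
\]

Let $\iota$ range over the lattice points with $|\ell\iota|\leq\frac32$. For small $\ell$ these include all $\iota$ with $f_{t,\iota}\neq0$, and the cubes $\ell(\iota+Q)$ lie in $\B_2$. Put $V_t(y)=U_{\mathbf b(t,\iota)}(y/\ell-\iota)$ on $\ell(\iota+\frac12Q)$, put $V_t=o$ elsewhere, and set
\[
\lambda^2=\Lambda\ell^m,\qquad B_t(y)=\ell\sum_\iota B_{t,\iota}(y/\ell-\iota).
\]
Let $\mathcal A$ consist of the points $\ell(\iota+a)$. Then (1) is clear and (3) follows by summation. Finally $|B_t|\leq C\ell$ and $|\beta_t|\leq C\lambda^2\ell^{-2k}\leq C\ell$, so (2) holds for small $\ell$.
\end{proof}

\subsection{A series which vanishes outside a ball}

Let $G>0$ be a smooth function on $\R^m$ with $G(y)=1/|y|$ for $|y|\geq1$. Let $\eta\geq0$ be smooth and positive exactly on $\B_1$. Put $d=6m+4$ and
\[
Z=\big(G^3y,\ G^my,\ \eta,\ \eta y,\ \eta|y|^2\big)\in\R^{3m+2},\qquad Z_t=(\cos t\;Z,\ \sin t\;Z)\in\R^d.
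\]
For $|y|\geq1$ the map $Z$ is polyharmonic, and $|\nabla^jZ|\leq C_j|y|^{-2-j}$.

The map $Z$ is a nowhere vanishing injective immersion. This is seen from $(\eta,\eta y)$ in $\B_1$ and from $y|y|^{-m}$ outside $\B_1$. Hence $(t,y)\mapsto Z_t(y)$ is an injective immersion of $[-1,1]\times\R^m$.

For $k=2$ the vector $\Delta Z_t$ is nowhere tangent to this immersion. Otherwise $\Delta Z=dZ(X)$ at some point $y_0$ for some vector $X$. If $|y_0|<1$, this fails for the linear combination $\eta|y-y_0|^2$ of the components. If $|y_0|\geq1$, the harmonic component $y|y|^{-5}$ forces $X=0$, whereas $\Delta(y|y|^{-3})=-6y|y|^{-5}\neq0$.

Let $c_0=\min_{|y|\leq2}|Z|$, and fix $R>3$ with $|Z|\leq c_0/4$ for $|y|\geq R-1$. For a map $u$ put
\[
\Theta_u=|\nabla u|\quad\text{if }k=1,\qquad\Theta_u=|\nabla u|+|\nabla^2u|^{1/2}\quad\text{if }k=2 .
\]

\begin{Lem}\label{series}
There are a bounded function $w\colon\R^m\to\R^d$, disjoint balls $D_i=\B_{Rr_i}(x_i)$, $i\geq2$, forming a locally finite family in $\B_1$, and a smooth embedding $(t,y)\mapsto Y_t(y)$ of $[-1,1]\times\overline\B_R$ into $\R^d$, with image $\Sigma$, such that the following hold.
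\begin{enumerate}
\item $w$ is smooth in $\B_1$ and zero outside $\B_1$. On $\B_1\setminus\bigcup_i\B_{(R-1)r_i}(x_i)$ it is polyharmonic and satisfies $|w|\leq c_0/3$.
\item $w(x_i+r_iy)=Y_{1/i}(y)$ for $|y|\leq R$.
\item $Y_t=Z_t$ for $t\leq0$. For all $t$ we have $|Y_t-Z_t|\leq c_0/4$, and $\Delta^kY_t=0$ for $|y|\geq1$. If $k=2$, then $\Delta Y_t$ is nowhere tangent to $\Sigma$.
\item For $2k\leq s<m$ we have $w\in W^{k,s/k}(\R^m)$ and $\Theta_w\in L^s$. For every $a>0$,
\[
\int_{|x|>1-\rho}\Theta_w^{2k}+\sum_{i\,:\,D_i\not\subset\B_{1-\rho}}r_i^a=O(\rho^\infty).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Let $n\geq n_0$, where $n_0$ will be large. No constant below depends on $n$ or $n_0$. Put
\[
\rho_n=1-\tfrac1n,\qquad S_n=\{\rho_n<|x|<\rho_{n+1}\},\qquad\delta_n=2^{-n^2/4}.
\]
The shell $S_n$ has width comparable to $n^{-2}$. The dyadic cubes of side $2^{-n}$ which meet its middle third form \emph{generation $n$}. There are at most $C2^{mn}$ of them, and their distance from $\partial S_n$ is at least $n^{-2}/4$. List the cubes of all generations in order as $Q_2,Q_3,\ldots$. Let $x_i$ be the centre and $n(i)$ the generation of $Q_i$, so that $i\leq C2^{mn(i)}$. Set $r_i=\delta_{n(i)}^{2/3}$ and
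\[
w_i(x)=Z_{1/i}\Big(\frac{x-x_i}{r_i}\Big)+\frac{q_i}{r_i}\,G\Big(\frac{x-x_i}{r_i}\Big),\qquad W_n=\sum_{n(i)<n}w_i,
\]
with vectors $q_i\in\R^d$ to be chosen. For large $n_0$ we have $\B_{2Rr_i}(x_i)\subset Q_i$. Outside $\B_{r_i}(x_i)$ the function $w_i$ is polyharmonic, and
\begin{equation}\label{far}
w_i(x)=\frac{q_i}{|x-x_i|}+O\Big(\frac{r_i^2}{|x-x_i|^2}\Big).
\end{equation}

\emph{Choice of the $q_i$.} We arrange inductively that
\begin{equation}\label{ind}
|W_n|\leq\delta_n\qquad\text{for }|x|\geq\rho_n .
\end{equation}
This holds for $W_{n_0}=0$. Assume it for $n$. Let $\chi_n$ be a radial cut-off function which passes from $0$ to $1$ across the middle third of $S_n$, with $|\nabla^j\chi_n|\leq C_jn^{2j}$. Since $m=2k+1$, the distribution $\Delta^k|x|^{-1}$ is $c_k$ times the Dirac mass, with $c_k\neq0$. The function $g_n=c_k^{-1}\Delta^k(\chi_nW_n)$ is supported in the middle third of $S_n$. Interior estimates for polyharmonic functions give $|g_n|\leq Cn^{4k}\delta_n$. Since $W_n$ tends to zero at infinity, Liouville's theorem gives $\chi_nW_n=|x|^{-1}*g_n$. For $n(i)=n$ define
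\begin{equation}\label{charges}
q_i=-\int_{Q_i}g_n,\qquad\text{so that}\qquad\sum_{n(i)=n}|q_i|\leq Cn^{4k}\delta_n .
\end{equation}
For $x\notin S_n$, the kernel $|x-\cdot|^{-1}$ oscillates by at most $Cn^42^{-n}$ on each of these cubes. Together with \eqref{far} this gives, for large $n_0$,
\[
|W_{n+1}-W_n+\chi_nW_n|\leq Cn^{4k+4}2^{-n}\delta_n+Cn^42^{mn}\delta_n^{4/3}\leq\delta_{n+1}\qquad\text{outside }S_n .
\]
This proves \eqref{ind} for $n+1$. It also shows that $|W_{n+1}-W_n|\leq\delta_{n+1}$ for $|x|\leq\rho_n$. Hence $w=\lim W_n$ exists everywhere and vanishes for $|x|\geq1$. The tail $w-W_n$ is polyharmonic in $\B_{\rho_n}$ and bounded by $\delta_n$ on its closure.

\emph{Proof of (1).} Let $x\in\overline S_n$, and let $x_i$ be a nearest centre of generation $n$. The other centres of this generation have distance at least $2^{-n-1}$ from $x$. By \eqref{far}, \eqref{ind} and \eqref{charges},
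\begin{equation}\label{near}
|w(x)-w_i(x)|\leq2\delta_n+Cn^{4k}2^n\delta_n+C2^{(m+2)n}\delta_n^{4/3}\leq\delta_n^{1/4},\qquad\frac{|q_i|}{r_i}\leq\delta_n^{1/4}.
\end{equation}
So $w(x)$ differs from $Z_{1/i}((x-x_i)/r_i)$ by at most $C\delta_n^{1/4}$. Also $|w|\leq\delta_{n_0}$ on $\B_{\rho_{n_0}}$. Thus $w$ is bounded, and (1) holds for large $n_0$.

\emph{Proof of (2) and (3).} Put
\[
H_i(y)=w(x_i+r_iy)-Z_{1/i}(y)=\frac{q_i}{r_i}G(y)+(w-w_i)(x_i+r_iy).
\]
The last term is polyharmonic in $\B_{2R}$. By \eqref{near} and interior estimates, $\|H_i\|_{C^j(\overline\B_R)}\leq C_j\delta_{n(i)}^{1/4}$ for every $j$. Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and set
\[
Y_t(y)=Z_t(y)+\sum_{i\geq2}\psi\big(4i^2(t-1/i)\big)H_i(y).
\]
The summands have disjoint supports in $t>0$. The $C^j$ norm of the $i$-th summand is at most $C_j2^{2jmn}\delta_n^{1/4}$, where $n=n(i)$. So the series converges in every $C^j$, and its sum tends to zero in $C^2$ as $n_0\to\infty$. On the compact set $[-1,1]\times\overline\B_R$, being an embedding and the non-tangency condition are open conditions in $C^2$. This gives (2) and (3), and we now fix $n_0$.

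\emph{Proof of (4).} For $0\leq j\leq k$ we have $|\nabla^jw_i|\leq Cr_i^{-j}(1+|x-x_i|/r_i)^{-1-j}$. For $1\leq j\leq k$ and $2k\leq s<m$ we have $s(1+j)/j>m$. Therefore
\[
\|w_i\|_{L^1(\B_2)}\leq Cr_i,\qquad\|\nabla^jw_i\|_{L^{s/j}(\R^m)}\leq Cr_i^{j(m-s)/s}.
\]
For each $a>0$, the sum $\sum_{n(i)\geq n}r_i^a$ decays faster than any power of $n$. This gives the Sobolev regularity of $w$. On $\{\rho_{n+1}<|x|<1\}$, interior estimates and \eqref{ind} give $|\nabla^jW_n|\leq Cn^{2j}\delta_n$. Hence the $L^{2k/j}$ norm of $\nabla^jw$ on this set also decays faster than any power of $n$, which proves (4).
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Take $w$, $Y_t$ and $\Sigma$ from Lemma \ref{series}, and put
\[
\alpha_t=(-\Delta)^kY_t,\qquad f_t=\langle\alpha_t,dY_t\rangle .
\]
Let $\mathcal T\subset\R^d$ be a thin normal tube about the interior of $\Sigma$. Its points have a unique representation $z=Y_t(y)+\nu$ with $|t|<1$, $|y|<R$ and $\nu$ a short normal vector to $\Sigma$. We regard $t,y,\nu$ as smooth functions of $z$ with bounded differentials.

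Apply Lemma \ref{balance} to $f_t$, with a small $\epsilon$ depending only on $Y$ and $\mathcal T$. On $\R^d\times\s^m$ consider the metric $h_0=|dz|^2+\lambda^2g_{\s^m}$ and the maps $\Psi_t=(Y_t,V_t)$, which are defined on $\B_R\setminus\mathcal A$.

\begin{Lem}\label{metric}
There is a smooth metric $h$ on $\R^d\times\s^m$ such that $h-h_0$ has compact support in $\{|z|\geq c_0/2\}\times\s^m$, and such that every $\Psi_{1/i}$, $i\geq2$, is $k$-harmonic with respect to $h$. If $k=2$, the tension fields of these maps vanish nowhere.
\end{Lem}

\begin{proof}
\emph{Step 1: a tensor which cancels the first variation.} The function
\[
e(t,y)=\langle\alpha_t,\partial_tY_t\rangle+\langle\beta_t,\partial_tV_t\rangle
\]
is smooth and vanishes for $|y|\geq2$. It also vanishes for $t\leq0$, since there $\partial_tV_t=0$ and $\langle\Delta^kZ_t,\partial_tZ_t\rangle=0$. For a positive integer $j_0$ let
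\[
\kappa(t)=-\frac{t^2}{2\pi j_0}\sin\frac{2\pi j_0}{t},\qquad\text{so that}\qquad\kappa(1/i)=0,\quad\kappa'(1/i)=1 .
\]
The product $\kappa e$ is smooth, because $e$ vanishes to infinite order at $t=0$. On $\mathcal T\times\s^m$, with $\s^m\subset\R^{m+1}$, define
\begin{align*}
\mu(z,v)&=\langle\alpha_t(y),\nu\rangle+\langle\beta_t(y),v\rangle+\kappa(t)e(t,y),\\
K&=\Big(B_t(y)_{jl}-\frac2m\,\mu\,\delta_{jl}\Big)\,dy^j\otimes dy^l .
\end{align*}
Both are smooth and vanish for $|y|\geq2$.

Let $\Psi=\Psi_{1/i}$, and let $u_s$ be a variation of $\Psi$ with compact support in $\B_R\setminus\mathcal A$. Write $W=(W',W'')$ for its variation field and put $X=dy(W')$. Since $\langle\beta_t,V_t\rangle=0$, we have $\mu\circ\Psi=0$. Differentiating the identities $\langle\beta_t,V_t\rangle=0$ and $\nu=z-Y_t(y)$, we get
\begin{align*}
d\mu(W)&=\big\langle\alpha,\,W'-dt(W')\,\partial_tY-dY_t(X)\big\rangle\\
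&\quad+\big\langle\beta,\,W''-dt(W')\,\partial_tV-dV_t(X)\big\rangle+e\,dt(W')\\
&=\langle\alpha,W'\rangle+\langle\beta,W''\rangle-(\dive B)(X),
\end{align*}
by Lemma \ref{balance}(3). Moreover $y\circ u_s=y+sX+O(s^2)$, and $B$ is trace-free everywhere. So
\[
\tr(u_s^*K)=2s\big(\langle B,\nabla X\rangle-d\mu(W)\big)+O(s^2).
\]
The first variation of $E_k$ with respect to $h_0$ is $\int(\langle\alpha,W'\rangle+\langle\beta,W''\rangle)$. An integration by parts now yields
\begin{equation}\label{cancel}
\tr(\Psi^*K)=0,\qquad\frac{d}{ds}\Big|_{s=0}\Big(E_k(u_s;h_0)+\frac12\int\tr(u_s^*K)\Big)=0 .
\end{equation}

Let $\zeta(t,|\nu|)\in[0,1]$ be a cut-off function which equals $1$ near $\{|t|\leq\frac12,\ \nu=0\}$ and is supported in $\{|t|\leq\frac34,\ |\nu|\leq\epsilon'\}$. For small $\epsilon'$, the set $\operatorname{supp}\zeta\cap\{|y|\leq2\}$ is a compact subset of $\mathcal T$. By Lemma \ref{series}(3), we have $|z|\geq c_0/2$ on it.

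\emph{Step 2: the case $k=1$.} Put $h=h_0+\zeta K$. The tensor $K$ involves only the directions of $\R^d$, and in the Euclidean norm
\[
|\zeta K|\leq C\big(\epsilon+\epsilon'+j_0^{-1}\sup|e|\big),
\]
where $C$ depends only on $Y$ and $\mathcal T$. Choosing $\epsilon,\epsilon'$ small and then $j_0$ large makes $h$ positive definite. By \eqref{cancel}, $\Psi$ is harmonic with respect to $h$.

\emph{Step 3: the case $k=2$.} Let $\perp$ denote the component normal to $\Sigma$, and put
\[
L(z)=-\frac{\langle(\Delta Y_t(y))^\perp,\nu\rangle}{|(\Delta Y_t(y))^\perp|^2}.
\]
In this step $\tau$ and $\nabla$ refer to $h_0$. Along each $\Psi_t$ we have $L=0$ and $dL(\tau)=-1$.

Consider a metric which has the form $h=h_0+L\widehat K$ near the image of $\Psi$, where $\widehat K$ is a symmetric tensor with $\tr(\Psi^*\widehat K)=0$. Let $\tau^h$ be the tension field with respect to $h$. For any map $u$, with $u_j=\partial_ju$, the formula for the difference of two Levi-Civita connections gives
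\begin{align*}
h(\tau^h-\tau,\cdot)={}&\sum_j\partial_j(L\circ u)\,\widehat K(u_j,\cdot)-\tfrac12\tr(u^*\widehat K)\,dL\\
&+(L\circ u)\sum_j\Big((\nabla_{u_j}\widehat K)(u_j,\cdot)-\tfrac12(\nabla_{\cdot}\widehat K)(u_j,u_j)\Big).
\end{align*}
For $u=u_s$ the right-hand side is $O(s)$. In particular $\tau^h(\Psi)=\tau(\Psi)\neq0$, and
\[
\tfrac12|\tau^h|_h^2=\tfrac12|\tau|_{h_0}^2+\tfrac12L\,\widehat K(\tau,\tau)+h(\tau^h-\tau,\tau)+O(s^2).
\]
Insert $L\circ u_s=s\,dL(W)+O(s^2)$ and $dL(\tau)=-1+O(s)$, and integrate by parts. This gives
\begin{equation}\label{change}
\frac{d}{ds}\Big|_{s=0}E_2(u_s;h)=\frac{d}{ds}\Big|_{s=0}\Big(E_2(u_s;h_0)+\frac12\int\tr(u_s^*\widehat K)\Big)+\int c[\widehat K]\,dL(W),
\end{equation}
where, along $u=\Psi$,
\[
c[\widehat K]=\tfrac12\widehat K(\tau,\tau)+\sum_j\Big((\nabla_{u_j}\widehat K)(u_j,\tau)-\tfrac12(\nabla_\tau\widehat K)(u_j,u_j)-\partial_j\big(\widehat K(u_j,\tau)\big)\Big).
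\]

Let $c(t,y)$ be the expression $c[K]$ evaluated along $u=\Psi_t$, now for all $|t|<1$. It vanishes for $|y|\geq2$. For $y$ near $\mathcal A$ we have $\beta_t=0$, so that $K$ is the pull-back of a tensor on $\mathcal T$. Since $h_0$ is a product metric, $c$ then does not involve $V_t$. Hence $c$ extends smoothly across $\mathcal A$.

Put $K_1=-\frac1m\,c\,L\sum_jdy^j\otimes dy^j$. Along $\Psi$ we have $K_1=0$, $\nabla_{u_j}K_1=0$ and $\nabla_\tau K_1=\frac cm\sum_jdy^j\otimes dy^j$. Therefore
\[
c[K_1]=-\frac c2,\qquad\frac{d}{ds}\Big|_{s=0}\frac12\tr(u_s^*K_1)=-\frac c2\,dL(W).
\]
Together with \eqref{cancel}, this shows that the right-hand side of \eqref{change} vanishes for $\widehat K=K+K_1$. We take $h=h_0+\zeta L(K+K_1)$. Since $L=O(|\nu|)$, this tensor is positive definite for small $\epsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $v(x)=V_{1/i}((x-x_i)/r_i)$ on $D_i$, let $v=o$ elsewhere, and put $u=(w,v)$. The function $w$ is bounded and $h-h_0$ has compact support. We may therefore divide $\R^d$ by a large lattice and regard $h$ as a smooth metric on $N=\mathbb T^d\times\s^m$.

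The map $u$ is nonconstant, and it is constant outside $\B_1$. In $\B_1$ it is smooth away from the discrete set $\mathcal S=\bigcup_i(x_i+r_i\mathcal A)$. On $D_i\setminus\mathcal S$ it is a rescaling of $\Psi_{1/i}$. By Lemma \ref{metric} it solves the equation there, with nonzero tension field if $k=2$. Near any other point of $\B_1\setminus\mathcal S$, the component $v$ is constant, $w$ is polyharmonic, and $|w|\leq c_0/3$. There $u$ takes values in the region where $h=h_0$, and so it solves the equation again.

By Lemma \ref{balance}(1) we have $\int_{D_i}\Theta_v^s\leq C_sr_i^{m-s}$ for $s<m$. Combined with Lemma \ref{series}(4), this gives $u\in W^{k,p}_{\rm loc}$ for all $p<m/k$, and
\begin{equation}\label{decay}
\int_{|x|>1-\rho}\Theta_u^{2k}=O(\rho^\infty).
\end{equation}
These statements do not depend on the smooth embedding of $N$.

It remains to verify the weak equation across $\mathcal S\cup\partial\B_1$. The first variation has the form
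\[
\frac{d}{ds}\Big|_{s=0}E_k(\Pi(u+s\xi))=\sum_{j=0}^k\int\langle a_j,\nabla^j\xi\rangle,\qquad|a_j|\leq C\,\Theta_u^{2k-j}.
\]
It vanishes if $\xi$ is supported away from $\mathcal S\cup\partial\B_1$. Near a point $x_0\in\mathcal S$ we have $\Theta_u\leq C|x-x_0|^{-1}$. Cutting $\xi$ off in $\B_\rho(x_0)$ thus changes the first variation by $O(\rho^{m-2k})=O(\rho)$. Hence it vanishes whenever $\xi$ is supported away from $\partial\B_1$. Finally, cutting $\xi$ off within distance $\rho$ of $\partial\B_1$ changes it by at most
\[
C\rho^{-k}\int_{1-\rho<|x|<1}\big(\Theta_u^k+\Theta_u^{2k}\big).
\]
This tends to zero by \eqref{decay} and the Cauchy--Schwarz inequality. So $u$ is a weak solution on all of $\R^m$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We use three regularity theorems for maps from Euclidean domains into closed manifolds.
\begin{itemize}
\item Weakly harmonic maps are smooth if $m=2$ (H\'elein \cite{He}).
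\item Stationary harmonic maps are smooth outside a closed set of vanishing $(m-2)$-dimensional Hausdorff measure (Bethuel \cite{Be}).
\item Weakly biharmonic maps are smooth if $m=4$ (Wang \cite{Wa}).
\end{itemize}
We also need the following lemma, which follows from a standard decay argument.

\begin{Lem}\label{critical}
If $m=5$, a weakly biharmonic map $u\in W^{2,5/2}_{\rm loc}(\Omega,N)$ is smooth.
\end{Lem}

\begin{proof}
Since $u$ is bounded, the Gagliardo--Nirenberg inequality gives $\Theta=|\nabla u|+|\nabla^2u|^{1/2}\in L^5_{\rm loc}$. The normal part of $\Delta u$ is quadratic in $\nabla u$. Hence the equation takes the usual form (see \cite{Wa})
\[
\Delta^2u=\dive F_1+F_0,\qquad|F_1|\leq C\Theta^3,\quad|F_0|\leq C\Theta^4,
\]
where $F_0,F_1$ are smooth functions of $(u,\nabla u,\nabla^2u)$.

Let $\Phi(r)=\|\Theta\|_{L^5(\B_r(x))}$, with $r$ so small that $\Phi(r)\leq1$. Let $u_1$ be the convolution of the fundamental solution $c_2^{-1}|x|^{-1}$ with $\dive(1_{\B_r(x)}F_1)+1_{\B_r(x)}F_0$. By the Hardy--Littlewood--Sobolev inequality,
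\[
\|\nabla u_1\|_{L^5}+\|\nabla^2u_1\|_{L^{5/2}}\leq C\big(\|F_1\|_{L^{5/3}(\B_r(x))}+\|F_0\|_{L^{5/4}(\B_r(x))}\big)\leq C\Phi(r)^3.
\]
The derivatives of $u-u_1$ are biharmonic functions in $\B_r(x)$. Interior estimates therefore give
\[
\Phi(\theta r)\leq C\theta\,\Phi(r)+C\Phi(r)^{3/2},\qquad0<\theta<\tfrac12 .
\]
Since $\Phi(r)\to0$ locally uniformly in $x$, iteration yields $\Phi(r)\leq Cr^{3/4}$ locally uniformly. By H\"older's inequality, $\int_{\B_r(x)}|F_1|\leq Cr^{17/4}$ and $\int_{\B_r(x)}|F_0|\leq Cr^4$.

The kernels which produce $\nabla^2u_1$ from $F_1$ and $F_0$ are $O(|x|^{-4})$ and $O(|x|^{-3})$. Summing over dyadic annuli shows that $\nabla^2u$ is locally bounded. Elliptic $L^p$ theory and the usual bootstrap now give smoothness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Fubini's theorem, a weak solution remains one when it is extended so as to be independent of additional variables. Comparing the maps of Theorem \ref{counter} with a constant map, we see that unique continuation fails in $W^{1,p}$ for $m\geq3$ and $p<3$, and in $W^{2,p}$ for $m\geq5$ and $p<5/2$.

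Weakly biharmonic maps are smooth if $m\leq4$, by \cite{Wa} and the same extension. They are also smooth if $m=5$ and $p\geq5/2$, by Lemma \ref{critical}. Weakly harmonic maps are smooth if $m\leq2$, by \cite{He}. In all these cases Theorem \ref{known} applies.

Finally, let $m\geq3$ and let $u\in W^{1,3}_{\rm loc}$ be weakly harmonic. Since $|\Delta u|\leq C|\nabla u|^2$, we have $u\in W^{2,3/2}_{\rm loc}$. So the product rule applies and gives
\[
\partial_i\big(\langle\partial_iu,\partial_ju\rangle-\tfrac12|\nabla u|^2\delta_{ij}\big)=\langle\Delta u,\partial_ju\rangle=0,
\]
which means that $u$ is stationary. By \cite{Be}, two such maps are smooth outside a common closed set of vanishing $(m-2)$-dimensional measure. Its complement in $\Omega$ is connected and has full measure, and Theorem \ref{known} applies there.
\end{proof}

\subsection{A remark on the remaining cases}

Two questions are not settled here. For weakly biharmonic maps in dimensions $m\geq6$, we have shown that unique continuation fails in $W^{2,p}$ for $p<5/2$, but we have not determined the exact range of $p$. Moreover, the metrics in Theorem \ref{counter} are smooth but not real analytic. Our construction does not decide whether unique continuation holds for weak solutions with values in a round sphere.

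\end{document}
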